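\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def \KK {{\mathbb K}}
\def \Zset {{\mathbb Z}}
\def \Nset {{\mathbb N}}
\def \Qset {{\mathbb Q}}
\def \Rset {{\mathbb R}}
\def \Cset {{\mathbb C}}
\def \TT {{\mathcal T}}
\def \DD {{\mathcal D}}
\def \RR {{\mathcal R}}
\def \UU {{\mathcal U}}
\def \OO {{\mathcal O}}
\def \al {\alpha}
\def \be {\beta}
\def \la {\lambda}
\def \de {\delta}
\def \ol {\overline}
\def \wh {\widehat}
\def \lcor {\langle}
\def \rcor {\rangle}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title[The $q$-difference Noether problem]
{The $q$-difference Noether problem via \\ leading terms and reflection groups}
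\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $q$-difference Noether problem for all finite groups of
automorphisms of a tensor product of quantum planes. More generally, we solve it
for all finite groups of automorphisms of a simple one-parameter quantum torus
that stabilize a Lagrangian subspace. The division ring of invariants is a
quantum Weyl field exactly when the group is generated by translations and
reflections. The necessity of this condition holds without the Lagrangian
assumption, and it produces negative answers already for groups of order two and
three. The sufficiency covers all Weyl groups, including the exceptional ones,
on all lattices. Both directions rest on an argument of Geiger and Yakimov that
recovers a quasi-commuting element from its leading term.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
Noether's problem asks whether the invariants of a finite group in a rational
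function field again form a rational function field. Its noncommutative study
goes back to Alev and Dumas \cite{AD1,AD2}, who replaced rational function
fields by the division rings that appear in the Gelfand--Kirillov conjecture.
For Weyl fields the problem follows the commutative one closely. Futorny and
Schwarz \cite{FS1} showed that the answer is positive for every linear action
for which it is positive in the commutative setting.

The quantum counterpart of a Weyl field is the division ring of fractions of a
quantum torus, called a quantum Weyl field. The {\em $q$-difference Noether
problem} asks whether the invariants of a finite group in a quantum Weyl field
again form one. The name is due to Futorny and Hartwig \cite{FH}, who treated
the classical Weyl groups and deduced the quantum Gelfand--Kirillov conjecture
\cite[\S II.10.4]{BG} for $U_q(\mathfrak{gl}_N)$.

The problem has been studied one family of groups at a time. In two variables
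it was solved by Alev and Dumas \cite{AD1} for automorphisms of the quantum
plane, by Stafford and Van den Bergh \cite{SV} for the inversion of both
variables, and by Fryer \cite{Fr} for the finite subgroups of $SL_2(\Zset)$. In
$2n$ variables Hartwig \cite{H} extended \cite{FH} to the reflection groups
$G(m,p,n)$, see also \cite{FS2}. All of these answers are positive. We know of
no earlier criterion for general finite groups, and of no earlier negative
answer for a quantum Weyl field with trivial center.

In this paper we find such a criterion. It has the form of the
Chevalley--Shephard--Todd theorem, and it is very different from the answer in
the commutative case. Its statement requires some notation.

Let $\KK$ be an algebraically closed field of characteristic $0$, and let
$q \in \KK^*$ not be a root of unity. Fix a homomorphism $\Qset \to \KK^*$,
$e \mapsto q^e$, with $q^1=q$. It is injective. By a {\em quantum Weyl field} we
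mean the division ring of fractions of a quantum torus, with arbitrary
parameters, over any field containing $\KK$.

A {\em symplectic lattice} is a free abelian group $M$ of finite rank with a
nondegenerate skew-symmetric form $\lcor .,. \rcor \colon M \times M \to \Qset$.
The quantum torus $\TT(M)$ has a $\KK$-basis $\{x^m \mid m \in M\}$ with
\[
x^m x^{m'} = q^{\lcor m, m' \rcor/2} x^{m+m'}.
\]
Set $\DD(M) := \Fract \TT(M)$. The units of $\TT(M)$ are the monomials, so every
automorphism $g$ of $\TT(M)$ is given by
\begin{equation}
\label{aut}
g(x^m) = c_g(m)\, x^{\ol{g} m}, \quad
c_g \in \Hom(M, \KK^*), \; \ol{g} \in Sp(M).
\end{equation}
We call $g$ a {\em translation} if $\ol{g}=1$. We call $g$ a {\em reflection} if
\[
\rk(\ol{g}-1)=2 \quad \mbox{and} \quad c_g \; \mbox{is trivial on} \; \ker(\ol{g}-1).
\]
Equivalently, the automorphism of the commutative torus $\Hom(M,\KK^*)$ defined
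by \eqref{aut} has a nonempty fixed locus of codimension $2$. For a finite group
$G$ of automorphisms of $\TT(M)$, denote by $A$ its subgroup of translations and
set
\[
M^A := \{ m \in M \mid c_g(m)=1, \; \forall \, g \in A \}.
\]

Our first result is an obstruction that applies to every finite group.

\begin{theorem}
\label{t1}
Let $M$ be a symplectic lattice and $G$ a finite group of automorphisms of
$\TT(M)$. If $\DD(M)^G$ is a quantum Weyl field, then $G$ is generated by
translations and reflections.
\end{theorem}

The second result shows that there is no other obstruction for groups that act
on $q$-difference operators through the underlying variables.

\begin{theorem}
\label{t2}
In the setting of Theorem \ref{t1}, assume that the maps $\ol{g}$, $g \in G$,
stabilize a common Lagrangian subspace of $M \otimes \Qset$. Then the following
are equivalent:

(a) $\DD(M)^G$ is a quantum Weyl field.

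(b) $G$ is generated by translations and reflections.

(c) $\DD(M)^G \cong \DD(M^A)$.
\end{theorem}

The assumption always holds in the two standard forms of the problem. Let
$\OO_q(\KK^2)$ denote the quantum plane. An automorphism of
$\OO_q(\KK^2)^{\otimes n}$ is called diagonal if it rescales the $2n$
generators.

\begin{theorem}
\label{t3}
(i) Let $G$ be any finite group of automorphisms of $\OO_q(\KK^2)^{\otimes n}$.
The invariants of $G$ in $\Fract (\OO_q(\KK^2)^{\otimes n})$ form a quantum Weyl
field if and only if $G$ is generated by diagonal automorphisms and by
conjugates, under diagonal automorphisms, of transpositions of two tensor
factors.

(ii) Let $L$ be a lattice and $G$ any finite subgroup of $GL(L)$, acting on the
division ring $\DD(L \oplus L^*)$ of $q$-difference operators on the torus with
character lattice $L$. The invariants form a quantum Weyl field if and only if
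$G$ is generated by reflections of $L$. In that case they are isomorphic to
$\DD(L \oplus L^*)$.
\end{theorem}

Thus a group that permutes the tensor factors gives a positive answer only if it
is generated by transpositions. The answer is negative for all alternating
groups $A_n$, $n \geq 3$. It is also negative for the involution that
interchanges two quantum planes and changes the sign of a generator of a third
one. For this involution and for $A_3$ the commutative invariants are rational,
because the groups are abelian and act linearly. So the theorem of \cite{FS1}
has no $q$-analog. These examples remain negative after adjoining further
quantum planes with trivial action, since this does not affect condition (b).

Outside the setting of Theorem \ref{t2}, Theorem \ref{t1} reduces the problem to
complex reflection groups with a nonreal irreducible factor. We do not decide
whether all of those give quantum Weyl fields.

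Our method comes from the work of Geiger and Yakimov \cite{GY} on quantum
Schubert cell algebras. To express quantum minors in terms of Cauchon's
generators, they compute a leading term. They then exclude all lower terms,
because these would produce a nonscalar central element of degree $0$ in a
quantum torus \cite[\S 3.2--3.3]{GY}. Lemma \ref{rigid} below isolates this
argument, and we use it in two opposite ways. For a Weyl group, it shows that
the leading eigencomponents of the symmetric functions, together with a
commuting family of difference operators, generate the invariants. For an
arbitrary group, it forces the leading terms of any quasi-commuting generators
of the invariants to satisfy conditions that only reflection groups meet.

The difference operators that we use are the Macdonald operators at $t=0$. Their
relation to Demazure operators and to the $q$-Toda lattice is due to Ion
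\cite{I} and Cherednik \cite{C}, among others. Quantum tori built from them
appear in the work of Di Francesco and Kedem \cite{DK} for classical types and
of Kato \cite{Ka} on the $K$-theory of affine Grassmannians. For the lattices
considered there and generic $q$, the implication (b) $\Rightarrow$ (c) is close
to their results. We give a direct proof for all lattices and all $q$ that are
not roots of unity. The main new contribution is Theorem \ref{t1} and the
resulting criterion.

Section \ref{tori} collects the facts on quantum tori and leading terms that we
need. Section \ref{weyl} determines the invariants of Weyl groups. Theorems
\ref{t1}--\ref{t3} are proved in Section \ref{noether}.

Throughout, algebras and their homomorphisms are over $\KK$. The center of an
algebra $E$ is denoted by $Z(E)$, and its group of units by $E^*$. Two elements
{\em quasi-commute} if they commute up to a factor in $\KK^*$. For a subgroup $N$
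of a symplectic lattice $M$, we write $\DD(N)$ for the division subalgebra of
$\DD(M)$ generated by the $x^m$, $m \in N$, and $N^\perp$ for the orthogonal
complement of $N$ in $M$.

\section{Quantum tori}
\label{tori}
\subsection{Finite groups of automorphisms}
\label{2.1}
The algebra $\TT(M)$ is a simple noetherian domain. If a finite group $G$ acts on
a noetherian domain $R$ over $\KK$, then $R^G$ is an Ore domain and
\begin{equation}
\label{fract}
\Fract(R^G) = (\Fract R)^G,
\end{equation}
see \cite{Mo} and \cite[\S 2.1]{FH}. The next lemma removes the translations from
the problem.

\begin{lemma}
\label{reduce}
Let $G$ be a finite group of automorphisms of $\TT(M)$ and set $W := G/A$.

(i) The group $W$ acts on $\TT(M)^A = \TT(M^A)$, no nontrivial element of $W$
acts by a translation, and $\DD(M)^G = \DD(M^A)^W$.

(ii) The group $G$ is generated by translations and reflections of $\TT(M)$ if
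and only if $W$ is generated by reflections of $\TT(M^A)$.
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{fract} and the fact that $M^A$ has finite index in
$M$. For (ii), it is clear that a reflection of $\TT(M)$ restricts to a
reflection of $\TT(M^A)$. Conversely, let $g \in G$ restrict to a reflection and
set $N := \ker(\ol{g}-1) \subseteq M$. Then $c_g$ defines a character of
$N/(N \cap M^A) \subseteq M/M^A$. It extends to an element $a$ of
$\Hom(M/M^A, \KK^*) = A$, and $g a^{-1}$ is a reflection of $\TT(M)$.
\end{proof}

\subsection{Valuations and leading terms}
\label{2.2}
Set $\DD := \DD(M)$ and $V := \Hom(M, \Rset)$. For $\xi \in V$ and a nonzero
element $a = \sum_m a_m x^m$ of $\TT(M)$ define
\[
v_\xi(a) := \min \{ \xi(m) \mid a_m \neq 0 \}, \quad
\lt_\xi(a) := \sum_{\xi(m) = v_\xi(a)} a_m x^m.
\]
These maps extend to group homomorphisms $v_\xi \colon \DD^* \to \Rset$ and
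$\lt_\xi \colon \DD^* \to \DD^*$, and $v_\xi$ is a valuation. We call $v_\xi(a)$
the value of $a$. Passing to common denominators gives the usual rule for sums.
Consider finitely many elements of value at least $\gamma$, and add the leading
terms of those of value $\gamma$. If the result is nonzero, it is the leading
term of the sum. Otherwise the sum is zero or has value greater than $\gamma$.

The leading terms of value $\xi(m)$ are the nonzero elements of
$\DD(\ker \xi)\, x^m$. We call $\xi$ {\em generic} if it is injective on $M$. In
that case every leading term has the form $c x^m$, $c \in \KK^*$, and we call $m$
its exponent.

Let $\xi \in V$ be arbitrary, $\eta \in V$ generic, and $a \in \DD^*$. Then
\begin{equation}
\label{refine}
\lt_\eta (\lt_\xi(a)) = \lt_{\xi + \epsilon \eta}(a)
\quad \mbox{for all small} \; \epsilon>0,
\end{equation}
and the exponent $m$ of this monomial satisfies $\xi(m) = v_\xi(a)$. The element
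$\xi + \epsilon \eta$ is generic for all but countably many $\epsilon$.

An automorphism $g$ of $\TT(M)$ acts on $V$ by $g \xi := \xi \circ \ol{g}^{\,-1}$,
and
\begin{equation}
\label{equiv}
v_{g\xi}(g a) = v_\xi(a), \quad \lt_{g \xi}(g a) = g (\lt_\xi(a)).
\end{equation}

\subsection{Quasi-commuting elements}
\label{2.3}
Given a subgroup $\UU$ of $\DD^*$, we call $z \in \DD^*$ a {\em $\UU$-eigenvector}
if $u z u^{-1} \in \KK^* z$ for all $u \in \UU$. The $\UU$-eigenvectors form a
group. The following lemma is an abstract form of the argument in
\cite[\S 3.3]{GY}.

\begin{lemma}
\label{rigid}
Let $N$ be a subgroup of $M$ and let $\xi \in V$ vanish on $N^\perp$. Let $\UU$ be
a subgroup of $\DD^*$ such that $\lt_\xi(\UU)$ contains a scalar multiple of $x^m$
for every $m \in N$. Then two $\UU$-eigenvectors with the same $\xi$-leading term
are equal.
\end{lemma}
\begin{proof}
If $u z u^{-1} = c z$, then $\lt_\xi(u) \lt_\xi(z) \lt_\xi(u)^{-1} = c \lt_\xi(z)$.
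So two eigenvectors $z \neq z'$ with the same leading term have the same
eigenvalues. The element $f := z^{-1}(z-z')$ then commutes with $\UU$ and
satisfies $v_\xi(f)>0$. For generic $\eta$, the monomial $\lt_\eta(\lt_\xi(f))$
commutes with $x^m$ for all $m \in N$. Its exponent therefore lies in $N^\perp$,
which gives $v_\xi(f)=0$. This is a contradiction.
\end{proof}

We also need the fact that valuations on the fraction ring of a simple quantum
torus are monomial. Arguments of this kind were used by Artamonov \cite{Ar} and
Richard \cite{R}.

\begin{lemma}
\label{monom}
Let $y_1, \ldots, y_s \in \DD^*$ be pairwise quasi-commuting. Assume that no
monomial $y^k = y_1^{k_1} \cdots y_s^{k_s}$ with $0 \neq k \in \Zset^s$ commutes
with all $y_i$. Let $E$ be the division subalgebra generated by
$y_1, \ldots, y_s$, and let $\xi \in V$. Then the restriction of $v_\xi$ to $E$ is
determined by the numbers $v_\xi(y_i)$, and these numbers generate $v_\xi(E^*)$.
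\end{lemma}
\begin{proof}
Every element of $E$ is a fraction of two finite sums $a = \sum_k a_k y^k$,
$a_k \in \KK$. The terms of $a$ are joint eigenvectors of the conjugations by the
$y_i$, with distinct systems of eigenvalues. Hence each term is a $\KK$-linear
combination of conjugates of $a$. Conjugation preserves $v_\xi$, so each term has
value at least $v_\xi(a)$. Thus
$v_\xi(a) = \min \{ v_\xi(y^k) \mid a_k \neq 0 \}$, which implies both claims.
\end{proof}

\section{Invariants of Weyl groups}
\label{weyl}
\subsection{Statement of main result}
\label{3.1}
In this section we fix the following data.
\begin{enumerate}
\item[(1)] Two lattices $P$ and $P'$ with a nondegenerate pairing
$(.,.) \colon P' \times P \to \Qset$.
\item[(2)] A finite group $W$ that acts faithfully on both lattices, preserves
the pairing, and is generated by reflections of $P$.
\item[(3)] Two $W$-stable subsets $\Phi \subset P$ and $\Phi' \subset P'$. They
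consist of one pair $\pm \al$, respectively $\pm \al'$, for each reflection
$s \in W$, such that $s \al = -\al$, $s \al' = - \al'$, and
\begin{equation}
\label{integral}
(1-s) P \subseteq \Zset \al, \quad (1-s) P' \subseteq \Zset \al'.
\end{equation}
\end{enumerate}
Then $\Phi$ and $\Phi'$ are reduced root systems with Weyl group $W$. They need
not span $P$ and $P'$. Set $Q := \Zset \Phi$ and $Q' := \Zset \Phi'$. We match
$\al$ with $\al'$ so that $r_\al := (\al', \al)/2>0$, and we set
$\al^\vee := \al'/r_\al$. By \eqref{integral}, $(\al^\vee, P) \subseteq \Zset$ and
$(P', \al) \subseteq r_\al \Zset$.

Make $P \oplus P'$ a symplectic lattice with $P$ and $P'$ isotropic and
$\lcor \la, \mu \rcor = (\la, \mu)$ for $\la \in P'$, $\mu \in P$. Write
$X^\mu := x^\mu$ and $Y^\la := x^\la$, so that
\[
Y^\la X^\mu = q^{(\la, \mu)} X^\mu Y^\la.
\]
The group $W$ acts on $\DD := \DD(P \oplus P')$ by $w(x^m) = x^{wm}$.

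\begin{theorem}
\label{main1}
For all data as above there is an isomorphism $\Theta \colon \DD \to \DD^W$ that
commutes with the translations by all characters of
$(P \oplus P')/(Q \oplus Q')$.
\end{theorem}

These translations commute with $W$ by \eqref{integral}. The theorem is proved
in \S \ref{3.4}.

\subsection{Leading terms of difference operators}
\label{3.2}
Choose positive roots $\Phi_+$, set $Q_+ := \Nset \Phi_+$, and let $w_0$ be the
longest element of $W$. Denote by $P'_+$ the set of dominant elements of $P'$ and
by $P_-$ the set of antidominant elements of $P$. These sets generate $P'$ and
$P$. For $\nu \in P_-$ set $m_\nu := \sum_{\mu \in W \nu} X^\mu$. These elements
form a basis of $\KK[P]^W$.

Let $\KK(P) := \Fract \KK[P]$, and let
$\RR := \bigoplus_{\la \in P'} \KK(P) Y^\la \subset \DD$ be the algebra of
difference operators. It acts on $\KK(P)$, with $Y^\la$ acting by the automorphism
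$t_\la \colon X^\mu \mapsto q^{(\la, \mu)} X^\mu$. For $\la \neq 0$ this automorphism
has infinite order, so it does not fix $\KK(P)^W$ pointwise. Dedekind's lemma now
gives:
\begin{equation}
\label{dedekind}
\mbox{the maps} \; t_\la \colon \KK[P]^W \to \KK(P), \; \la \in P', \;
\mbox{are linearly independent over} \; \KK(P).
\end{equation}
In particular, an element of $\RR$ is determined by its action on $\KK[P]^W$.

We use the standard facts on affine Weyl groups from \cite[Ch.~1--2]{Ma}. The
group $\wh{W} := P' \rtimes W$ acts on $P \oplus \Qset \de$, fixing $\de$, by
$t_\la(\mu) = \mu + (\la, \mu) \de$. This agrees with its action on $\KK[P]$ if we
set $X^{\mu + e \de} := q^e X^\mu$. The set
\[
S := \{ \al + j r_\al \de \mid \al \in \Phi, \; j \in \Zset \}
\]
is a $\wh{W}$-stable reduced affine root system. The reflection in
$a = \al + j r_\al \de$ is $s_a = t_{j \al'} s_\al$. The set $S_+$ of positive
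roots consists of $\Phi_+$ and the roots with $j>0$. Let $a_i$ be the simple
roots, $s_i$ the simple reflections, and $\ell$ the length function.

The Demazure operators
\[
\partial_i := (1 - X^{-a_i})^{-1} (1 - X^{-a_i} s_i)
\]
preserve $\KK[P]$ and satisfy the braid relations, see \cite[\S 8.2]{Ku}. The
operator $\partial_i$ projects onto the $s_i$-invariants and is linear over them.
For a reduced expression $w = s_{i_1} \cdots s_{i_l} \pi$ with $\ell(\pi)=0$, set
$\partial_w := \partial_{i_1} \cdots \partial_{i_l} \pi$. Then
$\partial_{w w'} = \partial_w \partial_{w'}$ whenever
$\ell(w w') = \ell(w) + \ell(w')$, and $\partial_{w_0}$ projects onto $\KK[P]^W$.

For $\la \in P'_+$, write $\partial_{t_\la} = \sum c_{\la', w}\, t_{\la'} w$ with
$\la' \in P'$, $w \in W$, and $c_{\la', w} \in \KK(P)$. Define
\[
H_\la := \sum c_{\la', w} Y^{\la'} \in \RR.
\]
This is the element of $\RR$ that acts on $\KK[P]^W$ as $\partial_{t_\la}$ does. By
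construction,
\begin{equation}
\label{homog}
H_\la \in \bigoplus_{\la' \in \la + Q'} \KK(Q) Y^{\la'}.
\end{equation}
For the rest of this section fix $\xi \in \Hom(P \oplus P', \Rset)$ that is zero on
$P'$, injective on $P$, and positive on $\Phi_+$. The $\xi$-leading terms are the
elements $X^\be h(Y)$ with $\be \in P$ and $h(Y) \in \DD(P')^*$. For $\nu \in P_-$
we have $\lt_\xi(m_\nu) = X^\nu$.

\begin{proposition}
\label{aux1}
For all $\la, \la' \in P'_+$ and $\nu \in P_-$ the following hold:

(i) $H_\la$ preserves $\KK[P]^W$, $H_\la \in \RR^W$, and
$H_\la H_{\la'} = H_{\la + \la'}$.

(ii) $H_\la(m_\nu) - q^{(\la, \nu)} m_\nu$ is a linear combination of the $m_\mu$
with $\mu - \nu \in Q_+ \backslash \{0\}$.

(iii) $\lt_\xi(H_\la) = Y^\la$.
\end{proposition}
\begin{proof}
(i) The length $\ell(t_\la) = \sum_{\al \in \Phi_+} |(\la, \al)|/r_\al$ is additive
on $P'_+$ and constant on $W$-orbits. Since $t_\la(\Phi_+) \subset S_+$, the lengths
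add in both factorizations $t_\la w_0 = w_0 t_{w_0 \la}$. Hence
\begin{equation}
\label{swap}
\partial_{t_\la} \partial_{w_0} = \partial_{w_0} \partial_{t_{w_0 \la}},
\end{equation}
and $\partial_{t_\la}$ preserves $\KK[P]^W$. Therefore $w(H_\la)$ and $H_\la$ act in
the same way on $\KK[P]^W$ for all $w \in W$. So do $H_\la H_{\la'}$ and
$H_{\la+\la'}$. Now apply \eqref{dedekind}.

(ii) Moving all group elements to the right gives
$\partial_{t_\la} = G_{b_1} \cdots G_{b_l} t_\la$, where
\[
G_b := (1 - X^{-b})^{-1}(s_b - X^{-b})
\]
and $b_1, \ldots, b_l$ are the positive roots that $t_\la^{-1}$ makes negative. Each
of them has the form $b = \al + j r_\al \de$ with $\al \in \Phi_+$. With
$k := (\al^\vee, \mu)$ we have
\[
G_b(X^\mu) =
\begin{cases}
X^\mu (1 + X^b + \cdots + X^{-k b}), & \mbox{if} \; k \leq 0, \\
- X^\mu (X^{-b} + \cdots + X^{-(k-1) b}), & \mbox{if} \; k>0.
\end{cases}
\]
So $G_b$ preserves the span $F$ of the $X^\mu$ for which $\mu \in \nu + Q$ lies in
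the convex hull of $W \nu$. The weight $\nu$ is a vertex of this polytope and
$(\al^\vee, \nu) \leq 0$. Hence, for $X^\mu \in F$, the monomial $X^\nu$ occurs in
$G_b(X^\mu)$ only if $\mu = \nu$, and then with coefficient $1$. Thus each $G_b$
preserves the coefficient of $X^\nu$ on $F$, while $t_\la$ multiplies it by
$q^{(\la, \nu)}$.

(iii) We have $\lt_\xi(H_\la) = X^\be h(Y)$ for some $\be \in P$ and a nonzero
Laurent polynomial $h$. Let $h(q^\nu)$ denote the result of substituting
$q^{(\la', \nu)}$ for each $Y^{\la'}$. For all $\nu \in P_-$, the function
$H_\la(m_\nu)$ equals $h(q^\nu) X^{\be + \nu}$ plus terms of greater value. The
points $q^\nu$, $\nu \in P_-$, are Zariski dense because $q$ is not a root of
unity. Comparing with (ii) at a point where $h(q^\nu) \neq 0$ gives $\be = 0$. Then
$h(q^\nu) = q^{(\la, \nu)}$ for all $\nu \in P_-$, so $h(Y) = Y^\la$.
\end{proof}

\subsection{A finiteness property}
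\label{3.3}
For $\nu \in P_-$ consider the finite set
\[
B_\nu := \{ \be \in P \mid \be - \nu \in Q_+, \; w_0 \nu - \be \in Q_+ \}.
\]
The next proposition is a form of the Pieri rule for Macdonald polynomials at
$t=0$. Its proof is the usual orthogonality argument, cf. \cite[Ch.~5]{Ma}.

\begin{proposition}
\label{aux2}
Let $\la \in P'_+$ and $\nu \in P_-$. Write
$\sum_{j=0}^d \gamma_j z^j = \prod_e (z - q^e)$, where $e$ runs over the distinct
numbers $(\la, \be)$, $\be \in B_\nu$. Then the following identity holds in $\RR$:
\begin{equation}
\label{finite}
\sum_{j=0}^d \gamma_j H_\la^j\, m_\nu\, H_\la^{d-j} = 0.
\end{equation}
\end{proposition}
\begin{proof}
For a suitable positive integer $N$, the coefficients of the left hand side are
given by formulas in $\Zset[q^{\pm 1/N}][P][(1-X^a)^{-1}, a \in S]$ that do not
depend on $\KK$ and $q$. It therefore suffices to prove \eqref{finite} for
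$\KK = \Cset$ and real $q \in (0,1)$, with all powers $q^e$ positive.

By Proposition \ref{aux1}, $\Rset[P]^W$ has a basis $\{p_\mu \mid \mu \in P_-\}$ such
that
\[
H_\la(p_\mu) = q^{(\la, \mu)} p_\mu, \; \; \forall \, \la \in P'_+,
\]
and $p_\mu - m_\mu$ is a combination of the $m_{\mu'}$ with
$\mu' - \mu \in Q_+ \backslash \{0\}$.

The product $\Delta := \prod_{a \in S_+}(1 - X^a)$ converges to a holomorphic
function on $\Hom(P, \Cset^*)$. Let $\ct$ denote the constant term of the Laurent
expansion. It is $\wh{W}$-invariant. Define a symmetric bilinear form on
$\Rset[P]$ by
\[
[f,g] := \ct(f g \Delta).
\]
The function $\Delta/(1-X^{a_i})$ is $s_i$-invariant, and
$(1-X^{a_i}) \partial_i f = s_i f - X^{a_i} f$. Hence
$\ct(\Delta\, \partial_i f) = \ct(\Delta f)$ for all $f$. Applying this to
$g\, \partial_i f$ gives $[\partial_i f, g] = [\partial_i f, \partial_i g]$, so
$\partial_i$ is self-adjoint. The elements of length $0$ fix $\Delta$. Consequently
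the adjoint of $\partial_w$ is $\partial_{w^{-1}}$.

Write $\la^* := - w_0 \la$ and $\mu^* := - w_0 \mu$. For $f, g \in \Rset[P]^W$, eq.
\eqref{swap} gives
\[
[H_\la(f), g] = [f, \partial_{w_0} \partial_{t_{-\la}} g] = [f, H_{\la^*}(g)].
\]
Therefore $[p_\mu, p_{\mu'}]=0$ unless $\mu' = \mu^*$. By the Weyl denominator
formula, the average of $\Delta$ over $W$ equals
\[
|W|^{-1} \prod_{\al \in \Phi} \prod_{j \geq 0} (1 - q^{j r_\al} X^\al).
\]
This function is positive almost everywhere on the compact torus. So
$[f, f(X^{-1})]>0$ for all nonzero $f \in \Rset[P]^W$, and it follows that
$[p_\mu, p_{\mu^*}] \neq 0$.

Suppose that $p_{\mu'}$ occurs in the product $m_\nu p_\mu$. By triangularity,
$\mu' - \mu - \nu \in Q_+$. Moreover
$[m_\nu p_{(\mu')^*}, p_\mu] = [m_\nu p_\mu, p_{(\mu')^*}] \neq 0$, so $p_{\mu^*}$
occurs in $m_\nu p_{(\mu')^*}$. This gives $\mu^* - (\mu')^* - \nu \in Q_+$, that is,
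$w_0 \nu - (\mu' - \mu) \in Q_+$. Thus $\mu' - \mu \in B_\nu$. Hence the left hand
side of \eqref{finite} annihilates every $p_\mu$, and it vanishes by
\eqref{dedekind}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\label{3.4}
We first show that
\begin{equation}
\label{generate}
\mbox{the elements} \; m_\nu \; \mbox{and} \; H_\la \;
\mbox{generate} \; \DD^W \; \mbox{as a division algebra}.
\end{equation}
The argument is the one used for Galois rings in \cite{FO}. Let $\RR_0$ be the
subalgebra of $\RR^W$ generated by $\KK(P)^W$ and the $H_\la$. Write
$H_\la = \sum_{\la'} c_{\la'} Y^{\la'}$. For $f \in \KK[P]^W$ we have the identity
$H_\la f = \sum_{\la'} c_{\la'} t_{\la'}(f) Y^{\la'}$ in $\RR$. By \eqref{dedekind},
the left $\KK(P)$-span of these elements contains every $Y^{\la'}$ with
$c_{\la'} \neq 0$. By Proposition \ref{aux1} (i) and (iii), this includes all
$\la' \in W \la$. Thus $\RR = \KK(P) \RR_0$, and averaging over $W$ gives
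$\RR^W = \RR_0$. Now \eqref{generate} follows from \eqref{fract}.

Extend $\la \mapsto H_\la$ to a group homomorphism $P' \to (\DD^W)^*$, and let $\UU$
be its image. Then $\lt_\xi(H_\la) = Y^\la$ for all $\la \in P'$. Since
$(P')^\perp = P'$, Lemma \ref{rigid} applies with $N = P'$. A $\UU$-eigenvector $z$
with leading term $X^\be h(Y)$ satisfies
\begin{equation}
\label{eigen}
H_\la z H_\la^{-1} = q^{(\la, \be)} z \quad \mbox{and} \quad v_\xi(z) = \xi(\be).
\end{equation}
In particular, eigenvectors with different eigenvalues have different values.

Choose finitely many $\la \in P'_+$ that generate $P'$. The conjugations by these
$H_\la$ commute. By Proposition \ref{aux2}, for each of them some polynomial with
distinct roots annihilates $m_\nu$. Hence $m_\nu$ is a finite sum of
$\UU$-eigenvectors in $\DD^W$ with distinct systems of eigenvalues. Their values
are distinct, so one of them has leading term $\lt_\xi(m_\nu) = X^\nu$.

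Taking quotients, we obtain for every $\nu \in P$ a $\UU$-eigenvector
$Z_\nu \in \DD^W$ with $\lt_\xi(Z_\nu) = X^\nu$. By Lemma \ref{rigid} it is unique,
and $Z_\nu Z_{\nu'} = Z_{\nu + \nu'}$. In view of \eqref{eigen}, the formulas
\[
\Theta(X^\nu) := Z_\nu, \quad \Theta(Y^\la) := H_\la
\]
define a homomorphism from $\TT(P \oplus P')$ to $\DD^W$. Since this quantum torus
is simple, $\Theta$ extends to an embedding of $\DD$.

Let $z$ be a $\UU$-eigenvector with leading term $X^\be h(Y)$. Then
$\Theta(X^\be h(Y))$ is a $\UU$-eigenvector with the same leading term, so it
equals $z$ by Lemma \ref{rigid}. Thus the image of $\Theta$ contains all
$\UU$-eigenvectors, and hence all $m_\nu$ and $H_\la$. By \eqref{generate}, $\Theta$
is onto.

Finally, let $\chi$ be a character of $(P \oplus P')/(Q \oplus Q')$, acting as a
translation. By \eqref{homog} it multiplies $H_\la$ by $\chi(\la)$. It therefore
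maps $Z_\nu$ to a $\UU$-eigenvector with leading term $\chi(\nu) X^\nu$. By Lemma
\ref{rigid} this eigenvector is $\chi(\nu) Z_\nu$. So $\chi$ commutes with $\Theta$.
\qed

\section{Finite groups with a quantum Weyl field of invariants}
\label{noether}
\subsection{Solution of the $q$-difference Noether problem}
\label{4.1}
The obstruction in Theorem \ref{t1} has two parts. The first concerns the action
on the lattice, and the second concerns the characters $c_w$.

\begin{theorem}
\label{main2}
Let $M$ be a symplectic lattice and $W$ a finite group of automorphisms of
$\TT(M)$ without nontrivial translations. Assume that $\DD(M)^W$ is a quantum
Weyl field. Then:

(i) $W$ is generated by the elements $w$ with $\rk(\ol{w}-1)=2$.

(ii) Every $w \in W$ with $\rk(\ol{w}-1)=2$ is a reflection.
\end{theorem}

Theorem \ref{main2} is proved in \S \ref{4.2}--\ref{4.3}. Here we derive the
theorems of the introduction from it and from Theorem \ref{main1}. For this we
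need a normal form for groups generated by reflections.

\begin{proposition}
\label{normal}
Let $W$ be a finite group of automorphisms of $\TT(M)$ without nontrivial
translations. Assume that $W$ is generated by reflections and stabilizes a
Lagrangian subspace of $M_\Qset := M \otimes \Qset$. Then:

(i) After conjugating $W$ by a translation, $c_w = 1$ for all $w \in W$.

(ii) There are data $(P, P', \Phi, \Phi')$ for $W$ as in \S \ref{3.1} such that
$Q \oplus Q' \subseteq M \subseteq P \oplus P'$, compatibly with the actions of $W$
and with the skew-symmetric forms.
\end{proposition}
\begin{proof}
We identify $W$ with its image in $Sp(M)$. If $U$ is a stable Lagrangian
subspace, then $M_\Qset \cong U \oplus U^*$ as a $W$-module. So $W$ acts faithfully
on $U$, and its generators act by linear reflections. Thus $W$ is a Weyl group.
Write $W = \prod_j W_j$ with $W_j$ irreducible, and let $U_j$ be the reflection
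representation of $W_j$. The $U_j$ are absolutely irreducible, self-dual, and
pairwise nonisomorphic. Hence there is an orthogonal decomposition
\[
M_\Qset = M_\Qset^W \oplus \bigoplus_j (U_j \otimes N_j), \quad \dim N_j = 2.
\]
The form on $U_j \otimes N_j$ is the product of an invariant inner product on $U_j$
and a symplectic form on $N_j$.

(i) For each conjugacy class of linear reflections in $W$ there is a character of
$W$ that equals $-1$ on that class and $1$ on all other linear reflections. So
every such class contains one of the given generators. It follows that the simple
reflections $s_1, \ldots, s_r$ of $W$ are reflections of $\TT(M)$.

Consequently $c_{s_i}(m) = d_i(s_i m - m)$ for some character $d_i$ of $(s_i-1)M$.
The sum of the lattices $(s_i - 1)M$ is direct, because the simple roots are
linearly independent. Since $\KK^*$ is divisible, the $d_i$ extend to a single
character $d$ of $M$. Each $s_i$ then maps $d(m) x^m$ to $d(s_i m) x^{s_i m}$, which
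proves (i).

(ii) Fix a root system for $W_j$ in $U_j$. If $s \in W_j$ is the reflection in the
root $u$, then
\[
M_s := \{ m \in M \mid s m = -m \} = u \otimes N_s
\]
for a lattice $N_s \subset N_j$ of rank $2$. This lattice depends only on the
conjugacy class of $s$, and $W_j$ has at most two classes of reflections. By the
elementary divisor theorem, $N_j$ has a basis $e_j, f_j$ such that each $N_s$ is
spanned by a multiple of $e_j$ and a multiple of $f_j$.

Choose complementary Lagrangian subspaces $U_0, U_0'$ of $M_\Qset^W$. Then
$U_0 \oplus \bigoplus_j U_j \otimes e_j$ and $U'_0 \oplus \bigoplus_j U_j \otimes f_j$
are complementary $W$-stable Lagrangian subspaces of $M_\Qset$. Let $P$ and $P'$ be
the projections of $M$ to them. We have $M_s = \Zset \al \oplus \Zset \al'$ with
$\al \in P$ and $\al' \in P'$. Let $\Phi$ and $\Phi'$ consist of all these
$\pm \al$ and $\pm \al'$. The inclusion $(1-s) M \subseteq M_s$ gives
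\eqref{integral}, and $Q \oplus Q' \subseteq M \subseteq P \oplus P'$ by
construction.
\end{proof}

\noindent
{\em Proof of Theorem \ref{t1}.} Apply Theorem \ref{main2} to the action of $G/A$
on $\TT(M^A)$ and use Lemma \ref{reduce}. \qed
\medskip

\noindent
{\em Proof of Theorem \ref{t2}.} The implication (c) $\Rightarrow$ (a) is clear, and
(a) $\Rightarrow$ (b) is Theorem \ref{t1}. Assume (b). By Lemma \ref{reduce} we may
suppose that $A$ is trivial and that $W := G$ is generated by reflections. Apply
Proposition \ref{normal}, and let $A'$ be the finite group of characters of
$(P \oplus P')/M$. Then $\DD(P \oplus P')^{A'} = \DD(M)$. The isomorphism $\Theta$ of
Theorem \ref{main1} commutes with $A'$. So it restricts to an isomorphism
$\DD(M) \cong \DD(M)^W$. \qed
\medskip

\noindent
{\em Proof of Theorem \ref{t3}.} (i) Inverting the generators of
$\OO_q(\KK^2)^{\otimes n}$ gives the simple algebra $\TT(\Zset^n \oplus \Zset^n)$. So
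the nonzero normal elements of $\OO_q(\KK^2)^{\otimes n}$ are the monomials, and an
automorphism permutes the generators up to scalars. The defining relations and
$q \neq q^{-1}$ then show that the automorphism group is
$(\KK^*)^{2n} \rtimes S_n$.

This group stabilizes the Lagrangian subspace $\Qset^n \oplus 0$. Its translations
are the diagonal automorphisms. As in the proof of Proposition \ref{normal} (i),
its reflections are the conjugates of transpositions under diagonal
automorphisms. Now apply Theorem \ref{t2}.

(ii) Here $A$ is trivial, $L \otimes \Qset$ is a stable Lagrangian subspace, and all
$c_g$ are trivial. An element of $G$ is a reflection of $\TT(L \oplus L^*)$ exactly
when it is a reflection of $L$. Apply Theorem \ref{t2} again. \qed

\subsection{Proof of the first part of Theorem \ref{main2}}
\label{4.2}
Set $\DD := \DD(M)$, $E := \DD^W$, and $n := \rk M$. The group $W$ acts faithfully on
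$M$ and on $V = \Hom(M,\Rset)$. For $m \in M$ consider the orbit sum
\[
\sigma_m := \sum_{w \in W} w(x^m) \in E.
\]
We begin by computing the leading terms of a set of generators of $E$.

\begin{lemma}
\label{basis}
In the setting of Theorem \ref{main2}, the division algebra $E$ has generators
$y_1, \ldots, y_n$ that satisfy the assumptions of Lemma \ref{monom}. For every
generic $\xi \in V$, the exponents of $\lt_\xi(y_1), \ldots, \lt_\xi(y_n)$ form a
basis of $M$.
\end{lemma}
\begin{proof}
Let $\xi$ be generic. Its stabilizer in $W$ is trivial, since $w \xi = \xi$ implies
that $\xi$ vanishes on $(\ol{w}-1)M$. Therefore the open cone
\[
\{ m \in M \otimes \Rset \mid \xi(\ol{w} m) > \xi(m), \; \forall \, w \neq 1 \}
\]
is nonempty: it contains the vector that corresponds to $-\xi$ under a
$W$-invariant inner product. The lattice points of this cone generate $M$, and
$\lt_\xi(\sigma_m) = x^m$ for each of them. Hence
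\begin{equation}
\label{all}
x^m \in \lt_\xi(E^*) \quad \mbox{for all} \; m \in M.
\end{equation}

Let $0 \neq z \in Z(E)$. By \eqref{all}, $\lt_\xi(z)$ commutes with all $x^m$, so it
is a scalar. Lemma \ref{rigid}, applied with $\UU = E^*$ and $N=M$, shows that $z$
equals this scalar. Thus $Z(E) = \KK$.

It follows that $E$ is the division ring of fractions of a quantum torus over
$\KK$ itself, and that this torus has trivial center. Its generators
$y_1, \ldots, y_s$ satisfy the assumptions of Lemma \ref{monom}. Let $m_i$ be the
exponent of $\lt_\xi(y_i)$. Since $\xi$ is injective, Lemma \ref{monom} and
\eqref{all} show that the $m_i$ generate $M$. If $\sum k_i m_i = 0$, then $y^k$ has a
scalar leading term. It quasi-commutes with each $y_i$, so it commutes with each
$y_i$, and hence $k=0$. Thus the $m_i$ form a basis of $M$ and $s=n$.
\end{proof}

Fix such generators and define
\[
\rho \colon V \to \Rset^n, \quad \rho(\xi) := (v_\xi(y_1), \ldots, v_\xi(y_n)).
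\]
Each component of $\rho$ is a difference of two minima of finitely many linear
functions. So $\rho$ is continuous, and $V$ is a finite union of polyhedral cones
on which $\rho$ is linear. By \eqref{equiv}, $\rho$ is $W$-invariant.

We will use two consequences of general position. The complement in $\Rset^n$ of a
finite union of polyhedral cones is connected if all of them have codimension at
least $2$. It is simply connected if all of them have codimension at least $3$.

\begin{proposition}
\label{homeo}
The map $\rho$ induces a homeomorphism $V/W \to \Rset^n$.
\end{proposition}
\begin{proof}
Suppose that $\rho(\xi) = \rho(\eta)$. By Lemma \ref{monom}, $v_\xi$ and $v_\eta$ agree
on $E$. If $m \in M$ has trivial stabilizer in $W$, there are no cancellations in
$\sigma_m$. Hence
\[
\min_{w \in W} \xi(\ol{w} m) = v_\xi(\sigma_m) = v_\eta(\sigma_m)
= \min_{w \in W} \eta(\ol{w} m).
\]
The rays through such $m$ are dense in $M \otimes \Rset$. So the convex hulls of
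$W \xi$ and $W \eta$ have the same support function, and they coincide. An orbit
lies on a sphere, so it is the vertex set of its convex hull. Thus
$W \xi = W \eta$, and the fibers of $\rho$ are the $W$-orbits.

In particular $\rho^{-1}(0) = \{0\}$. Since $\rho$ is continuous and positively
homogeneous, it is proper, and hence closed. It remains to show that $\rho$ is
onto.

Let $F_2$ be the union of the fixed subspaces $V^w$, $w \neq 1$. These have even
codimension, because $\ol{w}$ is symplectic and of finite order. So
$\Omega := \Rset^n \backslash \rho(F_2)$ is connected. The set
$\rho(V \backslash F_2) = \rho(V) \cap \Omega$ is nonempty and closed in $\Omega$. It is
also open by invariance of domain, because $\rho$ is locally injective on
$V \backslash F_2$. Hence it equals $\Omega$, and $\rho$ is onto.
\end{proof}

The last step is a covering space argument of Armstrong \cite{Am}. It is familiar
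from the study of the groups for which $\Rset^n/W$ is a manifold, cf. \cite{L}.
\medskip

\noindent
{\em Proof of Theorem \ref{main2} (i).} Let $W'$ be the normal subgroup of $W$
generated by the elements $w$ with $\rk(\ol{w}-1)=2$. Let $F_4$ be the union of the
subspaces $V^w$ of codimension at least $4$. The stabilizer of every point of
$V \backslash F_4$ lies in $W'$. So $W/W'$ acts freely on the connected space
$(V \backslash F_4)/W'$. By Proposition \ref{homeo}, the quotient by this action is
homeomorphic to $\Rset^n \backslash \rho(F_4)$, which is simply connected. Hence
$W = W'$. \qed

\subsection{Proof of the second part of Theorem \ref{main2}}
\label{4.3}
We keep the notation of \S \ref{4.2}. Let $w \in W$ satisfy $\rk(\ol{w}-1)=2$, and
set
\[
M' := M \cap (\ol{w}-1) M_\Qset, \quad M'' := \ker(\ol{w}-1) \subset M.
\]
Since $\ol{w}$ is symplectic and of finite order, $M_\Qset$ is the orthogonal direct
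sum of $M' \otimes \Qset$ and $M'' \otimes \Qset$. In particular, $M'$ is a symplectic
lattice. We have to show that $c_w$ is trivial on $M''$.

Choose $\xi \in V$ whose kernel in $M$ is exactly $M'$. Then $w \xi = \xi$. By
\eqref{equiv}, the pairwise quasi-commuting elements $u_i := \lt_\xi(y_i)$ are fixed
by $w$. Choose a generic $\eta \in V$. By \eqref{refine} and Lemma \ref{basis}, the
exponents of $\lt_\eta(u_1), \ldots, \lt_\eta(u_n)$ form a basis of $M$.

Hence, for every $m \in M$, there is a scalar multiple $u(m)$ of a monomial in the
$u_i$ such that $\lt_\eta(u(m)) = x^m$. These elements satisfy
\begin{equation}
\label{um}
w(u(m)) = u(m), \quad u(m) \in \DD(M') x^m, \quad
u(m) u(m') = q^{\lcor m, m' \rcor} u(m') u(m).
\end{equation}
The second property holds because $u(m)$ is a $\xi$-leading term of value $\xi(m)$.
The third holds because the scalar in a quasi-commutation relation can be read
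off from the $\eta$-leading terms.

Let $\UU \subset \DD(M')^*$ be the group generated by the $u(m')$, $m' \in M'$. Fix
$m \in M''$ and set
\[
f := u(m) x^{-m} \in \DD(M').
\]
The element $x^m$ commutes with all of $\DD(M')$, and $u(m)$ commutes with $\UU$ by
\eqref{um}. So $f$ commutes with $\UU$. Moreover, $\lt_\eta(f) = 1$. We apply Lemma
\ref{rigid} to the symplectic lattice $M'$, with $N = M'$, and to the
$\UU$-eigenvectors $f$ and $1$. It gives $f=1$.

Thus $x^m = u(m)$ is fixed by $w$, which means that $c_w(m)=1$. So $w$ is a
reflection, and Theorem \ref{main2} is proved. \qed

\begin{thebibliography}{AD2}

\bibitem[AD1]{AD1} J. Alev and F. Dumas,
{\em Invariants du corps de Weyl sous l'action de groupes finis},
Comm. Algebra {\bf 25} (1997), 1655--1672.

\bibitem[AD2]{AD2} J. Alev and F. Dumas,
{\em Op\'erateurs diff\'erentiels invariants et probl\`eme de Noether},
in: Studies in Lie theory, Progr. Math. 243, Birkh\"auser, Boston, 2006.

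\bibitem[Am]{Am} M. A. Armstrong,
{\em The fundamental group of the orbit space of a discontinuous group},
Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

\bibitem[Ar]{Ar} V. A. Artamonov,
{\em Valuations on quantum fields}, Comm. Algebra {\bf 29} (2001).

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl,
{\em Lectures on algebraic quantum groups}, Birkh\"auser, Basel, 2002.

\bibitem[C]{C} I. Cherednik,
{\em Whittaker limits of difference spherical functions},
Int. Math. Res. Not. (2009), 3793--3842.

\bibitem[DK]{DK} P. Di Francesco and R. Kedem,
{\em Macdonald duality and the proof of the quantum Q-system conjecture},
Selecta Math. {\bf 30} (2024).

\bibitem[Fr]{Fr} S. Fryer,
{\em The $q$-division ring and its fixed rings},
J. Algebra {\bf 402} (2014), 358--378.

\bibitem[FH]{FH} V. Futorny and J. T. Hartwig,
{\em Solution of a $q$-difference Noether problem and the quantum
Gelfand--Kirillov conjecture for $\mathfrak{gl}_N$},
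Math. Z. {\bf 276} (2014), 1--37; arXiv:1111.6044.

\bibitem[FO]{FO} V. Futorny and S. Ovsienko,
{\em Galois orders in skew monoid rings},
J. Algebra {\bf 324} (2010), 598--630.

\bibitem[FS1]{FS1} V. Futorny and J. Schwarz,
{\em Noncommutative Noether's problem vs classic Noether's problem},
Math. Z. {\bf 295} (2020), 1323--1335.

\bibitem[FS2]{FS2} V. Futorny and J. Schwarz,
{\em Quantum linear Galois algebras}, arXiv:1804.08120.

\bibitem[GY]{GY} J. Geiger and M. Yakimov,
{\em Quantum Schubert cells via representation theory and ring theory},
Michigan Math. J. {\bf 63} (2014), 125--157.

\bibitem[H]{H} J. T. Hartwig,
{\em The $q$-difference Noether problem for complex reflection groups and
quantum OGZ algebras}, Comm. Algebra {\bf 45} (2017).

\bibitem[I]{I} B. Ion,
{\em Nonsymmetric Macdonald polynomials and Demazure characters},
Duke Math. J. {\bf 116} (2003), 299--318.

\bibitem[Ka]{Ka} S. Kato,
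{\em Darboux coordinates on the BFM spaces}, preprint, 2020.

\bibitem[Ku]{Ku} S. Kumar,
{\em Kac--Moody groups, their flag varieties and representation theory},
Progr. Math. 204, Birkh\"auser, Boston, 2002.

\bibitem[L]{L} C. Lange,
{\em Characterization of finite groups generated by reflections and rotations},
J. Topol. {\bf 9} (2016), 1109--1129.

\bibitem[Ma]{Ma} I. G. Macdonald,
{\em Affine Hecke algebras and orthogonal polynomials},
Cambridge Tracts in Math. 157, Cambridge Univ. Press, 2003.

\bibitem[Mo]{Mo} S. Montgomery,
{\em Fixed rings of finite automorphism groups of associative rings},
Lecture Notes in Math. 818, Springer, Berlin, 1980.

\bibitem[R]{R} L. Richard,
{\em Sur les endomorphismes des tores quantiques},
Comm. Algebra {\bf 30} (2002).

\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh,
{\em Noncommutative curves and noncommutative surfaces},
Bull. Amer. Math. Soc. {\bf 38} (2001), 171--216.

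\end{thebibliography}
\end{document}
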